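\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{notn}{Notation}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[A short proof that $Q_8$ has ghost number three]{A short proof that the quaternion group has ghost number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Altunbulak Aksu and Green that $Q_8$ has ghost number three over every field of characteristic two. One formula takes the place of Kronecker's classification of linear relations.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Ghost maps came into modular representation theory by analogy with Freyd's generating hypothesis~\cite{Freyd}. Suppose that $G$ is a finite $p$-group and that the field $K$ has characteristic~$p$. A homomorphism of finitely generated $KG$-modules is a \emph{ghost} if it induces zero on Tate cohomology $\hat{H}^*(G,-)$, and it is \emph{stably trivial} if it factors through a projective module. The \emph{ghost number} of $KG$, introduced by Chebolu, Christensen and Min\'a\v{c}~\cite{CCM}, is the least $n$ such that all composites of $n$ ghosts are stably trivial.

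For the quaternion group $Q_8$, this number was placed between two and four in~\cite{CCM}. Christensen and Wang~\cite{CW} raised the lower bound to three, and machine computations led Wang~\cite{Wang} to conjecture that three is the true value. Altunbulak Aksu and Green~\cite{AG} then settled the question. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{AG}, Theorem~1.1]
\label{thm:main}
For every field $K$ of characteristic two, the ghost number of $KQ_8$ is three.
\end{theorem}

\noindent
The task is to extend a threefold ghost $f \colon M \to N$ to a free module containing~$M$. The proof in~\cite{AG}, which is the only earlier one we know of, attaches a linear relation to~$M$ and decomposes it by Kronecker's theorem. It then adjoins eigenvalues to the field and builds the extension for each of four types of summand. We shall split the map instead. If one allows maps which are merely $K$-linear, then $f$ is a sum of two terms, and the extension can be written down from these directly.
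\medskip

\noindent
Section~\ref{sect:single} sets up Dade's generators $x,y$ of the group algebra and writes a single ghost in the form $xa+yb$, with $a,b$ linear. In Section~\ref{sect:extend} we multiply out three such expressions and obtain the extension, formula~\eqref{eq:lift}.

From~\cite{AG} we keep the use of Dade's generators, the passage to a field containing $\mathbb{F}_4$, and the plan of extending $f$ to a free module with values in $\rad^2(N)$. The socle computation in our Lemma~\ref{lem:single} is also a step in the proof of their Lemma~2.4. What is new is the splitting~\eqref{eq:split} by linear maps, and the observation that each of its two terms depends on just one coordinate of the linear relation. No result of~\cite{AG} is assumed.

\section{Dade's generators and a single ghost}
\label{sect:single}

\noindent
A module is \emph{projective-free} if it has no nonzero projective summand. For such a module $M$ one has $\hat{H}^0(G,M) = \soc(M)$ and $\hat{H}^{-1}(G,M) = M/\rad(M)$, which gives the following standard fact.

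\begin{lemma}[\cite{CCM}, Proposition~2.1]
\label{lem:CCM}
A ghost $g \colon M \to N$ between projective-free $KG$-modules vanishes on $\soc(M)$ and takes its values in $\rad(N)$. \qed
\end{lemma}

\begin{notn}
Until the proof of Theorem~\ref{thm:main}, the field $K$ has characteristic two and contains a primitive cube root of unity~$\omega$. We put $R = KQ_8$ and $J = \rad(R)$. Tensor products are over~$K$, and \emph{linear} means $K$-linear.
\end{notn}

\noindent
Let $i,j$ be the usual generators of $Q_8$. By Dade~\cite[(1.2)]{Dade}, whose result we quote in the form used in~\cite{AG}, the elements
\[
x = \omega i + \omega^2 j + ij \qquad\text{and}\qquad y = \omega^2 i + \omega j + ij
\]
of $J$ generate $R$ as an algebra and satisfy
\[
x^2 = yxy \, , \qquad y^2 = xyx \, , \qquad x^2y = yx^2 = xy^2 = y^2x = 0 \, .
\]
Thus $J^n$ is spanned by the words in $x,y$ of length at least~$n$. Moreover $J^5=0$: a nonzero word must be alternating or a power of one letter, and we have $xyxyx = y^3x = 0$ and $x^5 = x^3yxy = 0$, and likewise with $x,y$ interchanged.

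Every finitely generated $R$-module $M$ embeds in a free module $R \otimes V$, with $V$ a finite-dimensional vector space. An element outside $J \otimes V$ generates a copy of the injective module~$R$. So if $M$ is projective-free, then $M \subseteq J \otimes V$, and hence $J^4M=0$. Since $x^2,y^2 \in J^3$, we conclude:
\begin{equation}
\label{eq:words}
\parbox{0.8\textwidth}{\emph{Every word of length three other than $xyx$ and $yxy$ acts as zero on every projective-free module.}}
\end{equation}

\begin{lemma}
\label{lem:single}
Let $g \colon M \to N$ be a ghost between projective-free $R$-modules. Then $g = xa + yb$ for linear maps $a,b \colon M \to N$ such that, for all $m \in M$,
\[
yxy\,m = 0 \;\Rightarrow\; xyx\,a(m) = 0
\qquad\text{and}\qquad
xyx\,m = 0 \;\Rightarrow\; yxy\,b(m) = 0 \, .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CCM} we have $g(M) \subseteq JN = xN + yN$. So we can define $a$ and $b$ on a basis of $M$ in such a way that $g = xa+yb$.

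If $yxy\,m=0$, then $xy\,m$ is killed by both $x$ and~$y$, and therefore lies in $\soc(M)$. Lemma~\ref{lem:CCM} and~\eqref{eq:words} now give
\[
0 = g(xy\,m) = xy\,g(m) = xyx\,a(m) + xy^2\,b(m) = xyx\,a(m) \, .
\]
Interchanging $x$ with $y$ and $a$ with $b$ proves the second implication.
\end{proof}

\section{Extending a threefold ghost}
\label{sect:extend}

\begin{proposition}
\label{prop:extend}
Let $f \colon M \to N$ be a composite $f_3f_2f_1$ of three ghosts between projective-free $R$-modules, and let $M \subseteq J \otimes V$. Then $f$ extends to an $R$-module homomorphism $\bar{f} \colon R \otimes V \to N$.
\end{proposition}

\begin{proof}
Write $f_k = xa_k + yb_k$ as in Lemma~\ref{lem:single}. As each $f_k$ commutes with $x$ and~$y$,
\begin{align*}
f & = x\,f_3f_2a_1 + y\,f_3f_2b_1 \\
  & = x^2 f_3a_2a_1 + xy\,f_3b_2a_1 + yx\,f_3a_2b_1 + y^2 f_3b_2b_1 \, .
\end{align*}
Substituting for $f_3$ produces eight terms, six of which vanish by~\eqref{eq:words}. This leaves
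\begin{equation}
\label{eq:split}
f = xyx\,\alpha + yxy\,\beta \, , \qquad \text{where $\alpha = a_3b_2a_1$ and $\beta = b_3a_2b_1$.}
\end{equation}
Since $J = Kx + Ky + J^2$, there are linear maps $u,w \colon M \to V$ with
\[
m \equiv x \otimes u(m) + y \otimes w(m) \pmod{J^2 \otimes V} \qquad \text{for all $m \in M$.}
\]
If $u(m)=0$ then $yxy\,m=0$, because $yxy \cdot y = 0$ and $J^5=0$. Three applications of Lemma~\ref{lem:single} then yield, in turn,
\[
xyx\,a_1(m) = 0 \, , \qquad yxy\,b_2a_1(m) = 0 \, , \qquad xyx\,a_3b_2a_1(m) = 0 \, .
\]
So $xyx\,\alpha$ vanishes on $\ker(u)$. Symmetrically, $yxy\,\beta$ vanishes on $\ker(w)$.

Choose a linear map $s \colon V \to M$ with $usu=u$, by extending a section of $M \to u(M)$ to~$V$. Likewise choose $t \colon V \to M$ with $wtw=w$. Define the $R$-module homomorphism $\bar{f}$ by
\begin{equation}
\label{eq:lift}
\bar{f}(r \otimes v) = r \bigl( yx\,\alpha s(v) + xy\,\beta t(v) \bigr) \, .
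\end{equation}
It kills $J^2 \otimes V$, as $J^4N=0$. Hence for $m \in M$ we have
\begin{align*}
\bar{f}(m) & = \bar{f}\bigl(x \otimes u(m) + y \otimes w(m)\bigr) \\
& = xyx\,\alpha su(m) + yxy\,\beta tw(m) \\
& = xyx\,\alpha(m) + yxy\,\beta(m) = f(m) \, .
\end{align*}
Here the second equality uses~\eqref{eq:words}, and the third holds because $m - su(m) \in \ker(u)$ and $m - tw(m) \in \ker(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a composite of three ghosts, and assume first that $\omega \in K$. Discarding projective summands changes nothing in the stable category, so we may take all four modules involved to be projective-free. Then $f$ factors through a free module by Proposition~\ref{prop:extend}.

If $\omega \notin K$, put $L = K(\omega)$. Tate cohomology commutes with extension of scalars, so $L \otimes f$ is a threefold ghost and therefore factors through a projective $LQ_8$-module. Viewed over $KQ_8$, that module is still projective, and $L \otimes f$ is $f \oplus f$. So $f$ is again stably trivial. Thus the ghost number is at most three.

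For the lower bound we use the example of Christensen and Wang~\cite[Proposition~4.13]{CW}. Let $Z = \{1,z\}$ be the centre of $Q_8$, and let $W = K[Q_8/Z]$. Right multiplication by $1+i$ and right multiplication by $1+j$ are endomorphisms of $W$ with square zero. By Shapiro's lemma $\hat{H}^n(Q_8,W) \cong \hat{H}^n(Z,K)$ is one-dimensional for every~$n$, so both are ghosts. Their composite sends $1$ to $1+i+j+ij \neq 0$. On the other hand, every composite $W \to P \to W$ with $P$ projective is zero: the first map lands in $P^Z = (1+z)P$, and the second kills this submodule since $(1+z)W=0$. So we have a twofold ghost which is not stably trivial.
\end{proof}

\begin{remark}
Proposition~\ref{prop:extend} uses Dade's relations only through the facts that $J^5=0$ and that $R$ has generators $x,y \in J$ with $x^2,y^2 \in J^3$. These also hold for the dihedral group $D_8$ of order eight, with $x = 1+\sigma$ and $y = 1+\tau$ for generating involutions $\sigma,\tau$. The same proof therefore shows that $KD_8$ has ghost number three, which Christensen and Wang~\cite{CW} obtained using the classification of its indecomposable modules.
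\end{remark}

\end{document}
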